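# Recovery Thresholds in Distributed Matrix Multiplication: A Short Proof via Parity Checks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many workers a master must wait for when a matrix product is computed from coded blocks. Yu, Maddah-Ali, and Avestimehr showed that their entangled polynomial code has recovery threshold $pmn+p-1$, and that no linear code does better when $m=1$ or $n=1$. They also showed that bilinear complexity determines the optimum linear threshold within a factor of $2$. We give a short, self-contained proof of these results at full strength. The new step is the proof of optimality: subtracting decoders produces a parity check, which makes the encodings of the two inputs orthogonal, and the converse follows by adding their dimensions. For nonlinear codes, the pigeonhole principle replaces the entropy argument.

## I. Introduction

Large matrix products are often divided among many workers, and the slowest workers, called stragglers, then determine the running time. Coding the inputs lets the master proceed without them. The *recovery threshold* of a code is the least $K$ such that the results of any $K$ workers suffice.

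Yu, Maddah-Ali, and Avestimehr [1] studied this problem for the product $A^\intercal B$, with $A$ cut into $p\times m$ blocks and $B$ into $p\times n$ blocks. Their entangled polynomial code contains the polynomial code [2] as the case $p=1$, and the MatDot code [3] as the case $m=n=1$. Their main result has three parts: the threshold of this code, its optimality when $m=1$ or $n=1$, and a factor-of-$2$ characterization for all parameters.

We prove all three parts. The difficult one is optimality, and that is where our proof is different and simpler. Among $K+1$ workers, any one can be left out. So each useful worker is used by one decoder and ignored by another, and the difference of these decoders is a parity check involving that worker. A generic parity check involves all useful workers at once. It exhibits two orthogonal subspaces, of dimensions $pm$ and $pn$, in a space of dimension at most $K+1$.

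The two code constructions are those of [1]. Their proofs were already short. We verify both through one interpolation lemma, and claim no new idea for them.

Apart from [1], the closest work is Randriambololona's product Singleton bound [4], which limits the minimum distance of the componentwise product of linear codes. It is proved there by basis exchange, with the two-code case credited to Kashyap. A second proof combines a dimension estimate for product codes with the relation $\mathcal C\perp\mathcal C'*(\mathcal C*\mathcal C')^\perp$. Our orthogonality step is this relation for a single parity check, and it needs no such estimate. Mirandola and Zémor [5] derive the bound from an analogue of Kneser's theorem, and orthogonality under a diagonal form appears in their description of the equality cases. Makkonen and Hollanti [6] apply results on product codes to the thresholds of secure matrix multiplication. Linear relations among the products of a bilinear algorithm have also been used in constructions, by Coppersmith and Winograd [7] and by Wang and Duursma [8]. We assume none of these results.

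## II. System Model and Problem Formulation

We use the model of [1]. The inputs are $A\in\mathbb F^{s\times r}$ and $B\in\mathbb F^{s\times t}$, and the master wants $C=A^\intercal B$. Worker $i\in\{0,\dots,N-1\}$ stores a function $\tilde A_i\in\mathbb F^{\frac sp\times\frac rm}$ of $A$ and a function $\tilde B_i\in\mathbb F^{\frac sp\times\frac tn}$ of $B$. It returns $\tilde C_i=\tilde A_i^\intercal\tilde B_i$.

A *computation strategy* consists of these encoding functions and a decoder for each set of workers. A set is *decodable* if its decoder obtains $C$ from its results for all inputs. The *recovery threshold* is the least $K\le N$ for which every set of $K$ workers is decodable. Its minimum over all strategies is denoted by $K^*$.

Cut the inputs into equal blocks $A_{j,k}$ and $B_{j,l}$, where $0\le j<p$, $0\le k<m$, and $0\le l<n$. The blocks of the output are $C_{k,l}=\sum_jA_{j,k}^\intercal B_{j,l}$.

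**Definition 1.** A *linear code* is a strategy in which
$$\tilde A_i=\sum_{j,k}a_{ijk}A_{j,k},\qquad \tilde B_i=\sum_{j,l}b_{ijl}B_{j,l},$$
and each decodable set $\mathcal K$ is decoded by a formula
$$C_{k,l}=\sum_{i\in\mathcal K}c_{ikl}\,\tilde C_i. \tag{1}$$
The scalars $c_{ikl}$ may depend on $\mathcal K$. The least threshold of a linear code is denoted by $K^*_{\rm linear}$.

For $\alpha\in\mathbb F^{p\times m}$ and $\beta\in\mathbb F^{p\times n}$, write $a_i(\alpha)=\sum_{j,k}a_{ijk}\alpha_{jk}$ and $b_i(\beta)=\sum_{j,l}b_{ijl}\beta_{jl}$. Then (1) holds for all inputs if and only if
$$(\alpha^\intercal\beta)_{kl}=\sum_{i\in\mathcal K}c_{ikl}\,a_i(\alpha)\,b_i(\beta)\qquad\text{for all }\alpha,\beta,k,l. \tag{2}$$
To obtain (2), apply (1) to the *scalar inputs*, whose blocks have $\alpha_{jk}$ and $\beta_{jl}$ in the top left corner and zeros elsewhere. Conversely, comparing coefficients in (2) gives $\sum_i c_{ikl}a_{ijk'}b_{ij'l'}=\delta_{jj'}\delta_{kk'}\delta_{ll'}$. Multiplying by $A_{j,k'}^\intercal B_{j',l'}$ and summing gives (1).

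**Definition 2.** The *bilinear complexity* $R=R(p,m,n)$ is the least value of $|\mathcal K|$ in any identity of the form (2).

As in [1], we assume that there are enough workers to compute the product and that the field is sufficiently large. Precisely, we assume $R\le N\le|\mathbb F|$, where $\mathbb F$ may be infinite. We fix distinct points $x_0,\dots,x_{N-1}\in\mathbb F$.

## III. Main Results

The following are Theorems 1–3 of [1]. Including the convention made there for small $N$, put
$$K_{\text{entangled-poly}}=\min\{N,\ pmn+p-1\}.$$

**Theorem 1.** For all $p,m,n$, some linear code has recovery threshold at most $K_{\text{entangled-poly}}$.

**Theorem 2.** If $m=1$ or $n=1$, then
$$K^*_{\rm linear}=K_{\text{entangled-poly}}. \tag{3}$$
If in addition $\mathbb F$ is finite, then
$$\tfrac12K_{\text{entangled-poly}}<K^*\le K_{\text{entangled-poly}}. \tag{4}$$

*Remark 1.* The proof of (3) in [1] first establishes a spanning property. It then selects a basis among the workers, forms the annihilator of the remaining workers, constructs a dual basis, and tests a separate decoder on each dual basis vector. Our proof keeps only the spanning property, in the form of Lemma 2, and treats $A$ and $B$ symmetrically. The same lemma gives (4) by counting, where [1] uses function-valued random variables, Markov chains, and the data processing inequality.

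**Theorem 3.** For all $p,m,n$,
$$R(p,m,n)\le K^*_{\rm linear}\le 2R(p,m,n)-1.$$

Sections IV, V, and VI prove the three theorems in order.

## IV. Entangled Polynomial Code

We begin with a small case, which shows both the code and the reason it is optimal.

### A. Illustrating Example

Let $p=2$, $m=n=1$, and $\mathbb F=\mathbb R$. Following [1], let worker $i$ store $A_0+iA_1$ and $iB_0+B_1$. It returns the value at $i$ of a quadratic polynomial whose linear coefficient is $C=A_0^\intercal B_0+A_1^\intercal B_1$. Any three results therefore suffice. For instance,
$$2C=-3\tilde C_0+4\tilde C_1-\tilde C_2=-5\tilde C_1+8\tilde C_2-3\tilde C_3 .$$
Subtracting these two decoders gives the parity check
$$\tilde C_0-3\tilde C_1+3\tilde C_2-\tilde C_3=0.$$
For $1\times1$ blocks, this says that $(\tilde A_0,-3\tilde A_1,3\tilde A_2,-\tilde A_3)$ is orthogonal to $(\tilde B_0,\tilde B_1,\tilde B_2,\tilde B_3)$. As the inputs vary, these vectors fill two orthogonal planes in $\mathbb R^4$. Section V shows that a linear code with threshold $2$ would likewise give two orthogonal planes in $\mathbb R^3$, which is impossible.

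### B. General Coding Design

Both constructions rest on the principle of polynomial coding [2], [9].

**Lemma 1.** Let $f$ and $g$ be polynomials whose coefficients are fixed linear combinations of the blocks of $A$ and of $B$, respectively. Suppose that $h=f^\intercal g$ always has degree less than $K\le N$, and that each $C_{k,l}$ is a fixed linear combination of the coefficients of $h$. Then $\tilde A_i=f(x_i)$ and $\tilde B_i=g(x_i)$ define a linear code with threshold at most $K$.

*Proof.* Worker $i$ returns $h(x_i)$. By interpolation, the coefficients of $h$ are fixed linear combinations of any $K$ of these values. ∎

*Proof of Theorem 1.* Since $N\ge R$, an identity (2) with $R$ terms gives a linear code with threshold at most $N$, the unused workers storing zeros. So assume $N\ge pmn+p-1$, and take
$$f(x)=\sum_{j,k}A_{j,k}\,x^{j+pk},\qquad g(x)=\sum_{j',l}B_{j',l}\,x^{p-1-j'+pml}.$$
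In $h=f^\intercal g$, the product $A_{j,k}^\intercal B_{j',l}$ has exponent
$$(p-1)+(j-j')+p(k+ml)\ \le\ pmn+p-2 .$$
This exponent is congruent to $p-1$ modulo $p$ exactly when $j=j'$, and the integer $k+ml$ determines $(k,l)$. Hence $C_{k,l}$ is the coefficient of $x^{p-1+p(k+ml)}$, and Lemma 1 applies. ∎

## V. Converses

The upper bounds in Theorem 2 follow from Theorem 1. Both lower bounds use one observation.

**Lemma 2.** If $\mathcal S$ is a decodable set in any strategy, then the maps $A\mapsto(\tilde A_i)_{i\in\mathcal S}$ and $B\mapsto(\tilde B_i)_{i\in\mathcal S}$ are injective.

*Proof.* If $A$ and $A'$ have the same image, they produce the same results on $\mathcal S$ for every $B$. Thus $A^\intercal B=A'^\intercal B$ for every $B$, and so $A=A'$. The argument for $B$ is symmetric. ∎

### A. Parity-Check Converse for Linear Codes

**Lemma 3.** For all $p,m,n$, a linear code with threshold $K<N$ satisfies $pm+pn\le K+1$.

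When $m=1$ or $n=1$, we have $pm+pn-1=pmn+p-1$. The lemma then gives $K\ge K_{\text{entangled-poly}}$ for every linear code, which proves (3).

*Proof.* Fix $K+1$ workers. For each of them, take the decoder of the other $K$, and assign the omitted worker zero coefficients. Let $\mathcal S$ be the set of workers with a nonzero coefficient in at least one of these decoders. Then $|\mathcal S|\le K+1$, and each of these decoders recovers $C$ from $\mathcal S$.

Call $\lambda\in\mathbb F^{\mathcal S}$ a *parity check* if
$$\sum_{i\in\mathcal S}\lambda_i\,a_i(\alpha)\,b_i(\beta)=0\qquad\text{for all }\alpha,\beta. \tag{5}$$
For each $i\in\mathcal S$, some decoder has a coefficient $c_{ikl}\ne0$, while the decoder omitting $i$ has $c'_{ikl}=0$. Subtracting their identities (2) for this $(k,l)$ gives a parity check with $\lambda_i\neq0$. So the equations $\lambda_i=0$ define $|\mathcal S|\le|\mathbb F|$ hyperplanes in the space of parity checks. These cannot cover the space,¹ so some parity check $\lambda$ has no zero coordinate.

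By (5), the subspaces
$$\big\{(\lambda_ia_i(\alpha))_{i\in\mathcal S}:\alpha\in\mathbb F^{p\times m}\big\}\qquad\text{and}\qquad\big\{(b_i(\beta))_{i\in\mathcal S}:\beta\in\mathbb F^{p\times n}\big\}$$
are orthogonal under the standard nondegenerate dot product on $\mathbb F^{\mathcal S}$. By Lemma 2, applied to scalar inputs, their dimensions are $pm$ and $pn$. Therefore $pm+pn\le|\mathcal S|\le K+1$. ∎

¹ Over $\mathbb F_q$, at most $q$ hyperplanes through the origin of a $d$-dimensional space contain at most $1+q(q^{d-1}-1)<q^d$ points. Over an infinite field, a finite product of nonzero linear forms does not vanish everywhere.

*Remark 2.* Lemma 3 also holds over small fields, because the identities (2) remain valid over any extension field. Its proof uses linear decoding, which is part of the definition of $K^*_{\rm linear}$. The argument of [1] also covers linear encoders with nonlinear decoders. That variant is used there for an extension to fault tolerance, which we do not treat.

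### B. Counting Converse for Nonlinear Codes

**Lemma 4.** If $\mathbb F$ is finite, then $K^*\ge\max\{pm,pn\}$.

When $m=1$ or $n=1$, this bound equals $pmn$, which exceeds $\frac12(pmn+p-1)$. This proves (4).

*Proof.* Let $q=|\mathbb F|$. There are $q^{sr}$ matrices $A$, and at most $q^{Ksr/(pm)}$ possible encodings of $A$ on $K$ workers. If these workers form a decodable set, Lemma 2 forces $K\ge pm$. Likewise $K\ge pn$. ∎

*Remark 3.* Lemma 3 cannot be extended to nonlinear codes, and the constant $\frac12$ in (4) cannot be raised. Take $m=n=1$, $s=p\ge2$, $r=t=p+1$, and $N\ge2p-1$. Arrange the $p(p+1)$ entries of $A$ as the coefficients of a polynomial $u$ of degree at most $p$ with values in $\mathbb F^{1\times p}$, and form $v$ from $B$ in the same way. Let worker $i$ store the rows $(1,u(x_i))$ and $(1,v(x_i))$. The first column and first row of its result reveal $u(x_i)$ and $v(x_i)$, so any $p+1$ results reveal both inputs. Thus $K^*\le p+1$, while $K_{\text{entangled-poly}}=2p-1$.

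## VI. Factor of 2 Characterization

*Proof of Theorem 3.* In a linear code with threshold $K$, any $K$ workers give an identity (2) with $K$ terms. Hence $K\ge R$.

For the upper bound, take an identity (2) with $R$ terms, indexed by $0\le i<R$. Its block form (1) reads $C_{k,l}=\sum_{i<R}c_{ikl}U_i^\intercal V_i$, where $U_i$ and $V_i$ are fixed linear combinations of the blocks of $A$ and of $B$. Let $f$ and $g$ be the polynomials of degree less than $R$ with $f(x_i)=U_i$ and $g(x_i)=V_i$ for $i<R$. Then $h=f^\intercal g$ has degree at most $2R-2$, and
$$C_{k,l}=\sum_{i<R}c_{ikl}\,h(x_i)$$
is a fixed linear combination of its coefficients. If $N\ge2R-1$, Lemma 1 gives $K^*_{\rm linear}\le2R-1$. Otherwise $K^*_{\rm linear}\le N<2R-1$. ∎

*Remark 4.* This is the improved entangled polynomial code of [1]. We have placed its interpolation nodes at the points of the first $R$ workers, as in the systematic MatDot code [3], so no second family of points is needed.

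## VII. Concluding Remarks

The three main theorems of [1] follow from polynomial interpolation, the pigeonhole principle, and the dimension bound for orthogonal subspaces.

The parity-check argument uses only that the product is bilinear, and that no nonzero value of either input annihilates every value of the other. It therefore gives $K\ge\min\{N,\ \dim U+\dim V-1\}$ for any such bilinear map on $U\times V$, when each worker multiplies a linear form on $U$ by a linear form on $V$ and decoding is linear. It would be interesting to know whether parity checks, combined with more of the structure of matrix multiplication, give sharper converses when $p,m,n\ge2$.
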